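# The spectrum of the dyadic shuffles

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be the symmetric group on $\{1,\dots,n\}$, with generators $s_i=(i,i+1)$ and length function $l$. Let $I$ be the set of $z\in W$ with $z^2=1$. We view $z\in I$ as a set of disjoint pairs $\{a<b\}$ and write $\phi(z)$ for the number of these pairs. For $0\le k\le n/2$ and $x\in W$, let $\mathrm{inc}_k(x)$ be the number of $z\in I$ such that $\phi(z)=k$ and $x(a)<x(b)$ for every pair $\{a<b\}$ of $z$. The $k$-th *dyadic shuffle* is
$$\nu_k=\sum_{x\in W}\mathrm{inc}_k(x)\,x\in\mathbf Z[W].$$
Up to a scalar, it is the transition operator of the following card shuffle. Choose $k$ disjoint pairs of cards at random, then rearrange the deck uniformly subject to keeping the order within each pair.

We identify a partition $\lambda$ with its diagram and number the rows from $1$. The content $c(b)$ of a box $b$ is its column number minus its row number. We set
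$$j(\lambda)=\lambda_2+\lambda_4+\lambda_6+\cdots.$$
Let $\mathrm{Add}(\mu)$ and $\mathrm{Rem}(\mu)$ be the sets of boxes which can be added to and removed from $\mu$. We write $\mu\nearrow\lambda$ if $\lambda$ is obtained from $\mu$ by adding one box $b$. In that case we set
$$w_{\lambda\mu}=\frac{\prod_{a}|c(b)-c(a)|}{\prod_{r}|c(b)-c(r)|}.$$
Here $a$ runs over the boxes of $\mathrm{Add}(\mu)$ whose row number has parity *opposite* to that of $b$, and $r$ runs over the boxes of $\mathrm{Rem}(\mu)$ whose row number has the *same* parity as that of $b$. A standard tableau $Q$ of shape $\lambda$ is a chain $\emptyset=\lambda^0\nearrow\dots\nearrow\lambda^n=\lambda$. We set $w(Q)=\prod_i w_{\lambda^i\lambda^{i-1}}$.

Let $V_\lambda$ be the irreducible real representation of $W$ attached to $\lambda$, with Young's orthonormal basis $\{v_Q\}$ (see 1.1). For a vector $\xi$ in a Euclidean space, $\xi\otimes\xi$ denotes the operator $v\mapsto(v,\xi)\xi$. Let $F_\lambda(q,t)$ be the coefficient of $x_1x_2\cdots x_n$ in the modified Macdonald polynomial $\tilde H_\lambda(x;q,t)$, normalized so that $F_{(2)}=1+q$.

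**Theorem 0.2.** *Let $\lambda$ be a partition of $n$ and let $j=j(\lambda)$. Set*
$$m_\lambda=\sum_Q w(Q),\qquad \eta_\lambda=\sum_Q\sqrt{w(Q)}\,v_Q,$$
*where $Q$ runs over the standard tableaux of shape $\lambda$.*

(a) *If $k<j$, then $\nu_k$ acts as $0$ on $V_\lambda$. If $j\le k\le n/2$, then $\nu_k$ acts on $V_\lambda$ as a positive multiple of $\eta_\lambda\otimes\eta_\lambda$, and its nonzero eigenvalue is*
$$\frac{(n-2j)!}{2^{2k-j}\,(k-j)!\,(n-2k)!}\;m_\lambda .$$

(b) *We have $\displaystyle m_\lambda=\lim_{u\to1}\Big(\frac{u+1}{u-1}\Big)^{j}F_\lambda(u,-u^{-1})$.*

The $\nu_k$ form one of the two commuting families of symmetrized shuffles found by Reiner, Saliola and Welker [RSW]. They proved that the $\nu_k$ commute, have integer eigenvalues, and have rank at most $1$ on each $V_\lambda$; see also [BCGS]. They expressed the eigenvalue as a character sum over all of $W$ and left open the problem of finding an explicit formula. To my knowledge this problem has remained open apart from special shapes; see [La]. Theorem 0.2 solves it by a sum of positive terms, and it gives the eigenvectors as well. The other family contains the random-to-random shuffle. It was diagonalized in [DS], [La], and a Hecke algebra version of the random-to-random shuffle was diagonalized in [ABCCL].

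**0.3.** For a real number $u\ge1$, let $\mathcal H$ be the Hecke algebra of $W$ over $\mathbf R$, with basis $\{T_x\}$ and relations $(T_s+1)(T_s-u^2)=0$. Let $E_\lambda$ be its irreducible module deforming $V_\lambda$. Lusztig [L] showed that
$$X=\sum_{x\in W}u^{-l(x)}T_x$$
generates a left ideal isomorphic to the involution module of [LV]. For the symmetric group this was first proved in [HZ]. Lusztig deduced that, for generic $u$, the element $X$ has rank $1$ on each $E_\lambda$, so that $E_\lambda$ contains a canonical line. This is the idea on which our proof rests. We compute the line, and we show that the dyadic shuffles are recovered from the leading term of $X$ at $u=1$.

Let $u>1$. For a box $b$ in row $i$, set $\chi_b=(-1)^{i-1}u^{c(b)}$. If $\lambda$ is obtained from $\mu$ by adding $b$, set
$$g_{\lambda\mu}=\frac{\chi_b}{2}\cdot\frac{\prod_{a\in\mathrm{Add}(\mu)}(1+\chi_a/\chi_b)}{\prod_{r\in\mathrm{Rem}(\mu)}(1-\chi_r/\chi_b)}.$$
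The boxes of $\mathrm{Add}(\mu)\cup\mathrm{Rem}(\mu)$ have distinct contents, so $g_{\lambda\mu}$ is defined and nonzero. For a standard tableau $Q$, set $g(Q)=\prod_i g_{\lambda^i\lambda^{i-1}}$.

**Theorem 0.4.** *Let $u>1$.*

(a) *Every $g_{\lambda\mu}$ is positive. The element $X$ acts on $E_\lambda$ as $\xi_\lambda\otimes\xi_\lambda$, where $\xi_\lambda=\sum_Q\sqrt{g(Q)}\,v_Q$.*

(b) *We have $\mathrm{tr}(X,E_\lambda)=F_\lambda(u,-u^{-1})$.*

Products with parity conditions of a similar kind occur as matrix elements in the parafermion Fock space [SV]. The partial fraction expansion in 1.5 is taken from [GT].

Section 1 proves 0.4(a) and Section 2 proves 0.2(a). Parts (b) of both theorems are proved in Section 3. Section 4 contains a product formula for hooks and a commuting deformation of the $\nu_k$ in $\mathcal H$.

## 1. The canonical line

**1.1.** We recall some standard facts; see [We], [GP]. Set $N_i=u^{-1}T_{s_i}$ and $[d]=(u^d-u^{-d})/(u-u^{-1})$, with $[d]=d$ when $u=1$. For $u\ge1$, the module $E_\lambda$ has an orthonormal basis $\{v_Q\}$ in which

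(a) $\displaystyle N_iv_Q=\frac{u^d}{[d]}\,v_Q+\sqrt{1-[d]^{-2}}\;v_{s_iQ}.$

Here $d$ is the content of the box of $i+1$ minus the content of the box of $i$. The second term is absent if $s_iQ$ is not standard. At $u=1$ this is $V_\lambda$. Grouping the tableaux by $\lambda^{n-1}$ gives the restriction $E_\lambda=\bigoplus_{\mu\nearrow\lambda}E_\mu$.

The algebra $\mathcal H$ is the product of the algebras $\mathrm{End}(E_\lambda)$. Let $e_\lambda$ be the corresponding central idempotents, and let $\tau(h)$ be the coefficient of $T_1$ in $h\in\mathcal H$. Then

(b) $\mathrm{tr}(h,E_\lambda)=p_\lambda\,\tau(he_\lambda)$,

where $p_\lambda>0$ is the Schur element. Both $p_\lambda$ and the coefficients of $e_\lambda$ are continuous functions of $u\ge1$.

**1.2.** The involution module $M$ of [LV] has a basis $\{a_z;\ z\in I\}$. For a generator $s$ and $z\in I$ with $l(sz)>l(z)$, the action is as follows.

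If $sz=zs$, then $T_sa_z=ua_z+(u+1)a_{sz}$ and $T_sa_{sz}=(u^2-u)a_z+(u^2-u-1)a_{sz}$.

If $sz\ne zs$, then $T_sa_z=a_{szs}$ and $T_sa_{szs}=u^2a_z+(u^2-1)a_{szs}$.

We use the following result from [L, 0.2, 1.7, 1.12]. There is an $\mathcal H$-linear map $M\to\mathcal H$, defined over $\mathbf Z[u,u^{-1}]$, which sends $a_1$ to $X$ and sends each $a_z$ with $z\ne1$ into the kernel of $\tau$. Hence

(a) *for $h\in\mathcal H$, the number $\tau(hX)$ is the coefficient of $a_1$ in $ha_1$.*

Assume now that $u>1$, and set $\delta=(u-1)/(u+1)$. We give $M$ the Euclidean structure in which the vectors
$$\hat a_z=u^{-l(z)/2}\delta^{-\phi(z)/2}a_z$$
are orthonormal. On the planes spanned by $\hat a_z,\hat a_{sz}$ and by $\hat a_z,\hat a_{szs}$ in the two cases above, $T_s$ acts by

(b) $\begin{pmatrix}u&\sqrt{u(u^2-1)}\\ \sqrt{u(u^2-1)}&u^2-u-1\end{pmatrix}$ and $\begin{pmatrix}0&u\\ u&u^2-1\end{pmatrix}$

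respectively. So each $T_s$ is self-adjoint, and $e_\lambda$ acts on $M$ as an orthogonal projection. Since $\hat a_1=a_1$, statements (a) and 1.1(b) give

(c) $\mathrm{tr}(hX,E_\lambda)=p_\lambda\,(he_\lambda a_1,\,e_\lambda a_1)$ for all $h\in\mathcal H$.

**1.3.** Let $A$ be the commutative $\mathbf R$-algebra with generators $y_{ab}=-y_{ba}$ ($a\ne b$) and relations $y_{ab}y_{ac}=0$, where $b=c$ is allowed. It has the basis $y_z=\prod_{\{a<b\}\in z}y_{ab}$ ($z\in I$), which we declare orthonormal. The group $W$ acts on $A$ by permuting the indices. Thus
$$x(y_z)=\epsilon_z(x)\,y_{xzx^{-1}},\qquad \epsilon_z(x)=\prod_{\{a<b\}\in z}\mathrm{sign}\big(x(b)-x(a)\big).$$

Let $A_j$ be the span of the $y_z$ with $\phi(z)=j$. By [IRS], $A_j$ is the sum, without multiplicity, of the $V_\lambda$ such that $\lambda$ has exactly $n-2j$ columns of odd length. Equivalently,

(a) $A_j\cong\bigoplus_{j(\lambda)=j}V_\lambda$.

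Letting $u\to1$ in 1.2(b), we find:

(b) *The matrix of $T_x$ in the basis $\{\hat a_z\}$ tends to the matrix of $x$ in the basis $\{y_z\}$.*

The multiplicity of $E_\lambda$ in $M$ is $\mathrm{tr}(e_\lambda,M)/\dim E_\lambda$. This is an integer depending continuously on $u>1$. By (a) and (b) it tends to $1$, so it equals $1$.

**1.4.** By 1.3 and Schur's lemma, there is an $\mathcal H$-linear isometry $e_\lambda M\to E_\lambda$. Let $\xi$ be the image of $\sqrt{p_\lambda}\,e_\lambda a_1$. By 1.2(c), $\mathrm{tr}(hX,E_\lambda)=(h\xi,\xi)$ for every $h$. Since $\mathcal H$ maps onto $\mathrm{End}(E_\lambda)$, we obtain the form of Lusztig's rank one statement that we need:

(a) *For every $u>1$, the element $X$ acts on $E_\lambda$ as $\xi\otimes\xi$ for some $\xi\in E_\lambda$.*

**1.5.** Let $q,t$ be either independent indeterminates or the numbers $q=u$, $t=-u^{-1}$ with $u>1$. For the box $b$ in row $i$ and column $i'$, set $\chi_b=q^{i'-1}t^{i-1}$. In the second case this agrees with 0.3. For a variable $\zeta$, set
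$$P_\mu(\zeta)=\frac{\prod_{a\in\mathrm{Add}(\mu)}(1-\zeta\chi_a)}{\prod_{r\in\mathrm{Rem}(\mu)}(1-qt\zeta\chi_r)}.$$

If $\lambda$ is obtained from $\mu$ by adding $b$, then

(a) $\displaystyle P_\lambda(\zeta)=P_\mu(\zeta)\,\frac{(1-q\zeta\chi_b)(1-t\zeta\chi_b)}{(1-\zeta\chi_b)(1-qt\zeta\chi_b)}.$

Indeed, $b$ ceases to be addable and becomes removable, which gives the denominator. Either the next box in the row of $b$ becomes addable, or the preceding box in its column ceases to be removable. Each alternative gives the factor $1-q\zeta\chi_b$. The factor $1-t\zeta\chi_b$ arises in the same way, with rows and columns interchanged.

Since $P_\emptyset=1-\zeta$, formula (a) shows that $P_\lambda(0)=1$ and that $P_\lambda(\zeta)/\zeta\to-1$ at infinity. The poles of $P_\lambda$ are simple. Hence there are unique $c_{\lambda\mu}$ such that

(b) $\displaystyle P_\lambda(\zeta)=1-\zeta+(1-q)(1-t)\,\zeta\sum_{\mu\nearrow\lambda}\frac{c_{\lambda\mu}}{1-qt\zeta\chi_{\lambda/\mu}}.$

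Now take $q=u$, $t=-u^{-1}$, and set $\theta=u-u^{-1}$. Then $qt=-1$, $(1-q)(1-t)=-\theta$ and $(1+q)(1+t)=\theta$. Let $b=\lambda/\mu$. Multiply (b) by $1+\zeta\chi_b$ and put $\zeta=-1/\chi_b$. By (a), the left side becomes $\frac\theta2P_\mu(-1/\chi_b)$. The right side becomes $\theta c_{\lambda\mu}/\chi_b$. Thus

(c) $\displaystyle c_{\lambda\mu}=\frac{\chi_b}2P_\mu(-1/\chi_b)=g_{\lambda\mu}.$

Applying (b) and (c) to $\mu$ gives
$$\frac{P_\mu(-\zeta)-P_\mu(\zeta)}{2\zeta}=1+\sum_{\kappa\nearrow\mu}\frac{\theta\,g_{\mu\kappa}}{1-\zeta^2\chi_{\mu/\kappa}^2}.$$
Put $\zeta=1/\chi_b$. Then $P_\mu(\zeta)=0$ because $b\in\mathrm{Add}(\mu)$, so the left side is $g_{\lambda\mu}$. Set $d_\kappa=c(\lambda/\mu)-c(\mu/\kappa)$. Since $\theta/(1-u^{-2d})=u^d/[d]$, we obtain

(d) $\displaystyle g_{\lambda\mu}=1+\sum_{\kappa\nearrow\mu}\frac{u^{d_\kappa}}{[d_\kappa]}\,g_{\mu\kappa}.$

**1.6.** We prove 0.4(a). Write $X_n$ for $X$, and set
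$$Y_n=1+N_{n-1}+N_{n-2}N_{n-1}+\dots+N_1N_2\cdots N_{n-1}.$$
The terms of $Y_n$ correspond to the shortest representatives of the cosets $xS_{n-1}$. Hence
$$X_n=Y_nX_{n-1},\qquad Y_n=1+Y_{n-1}N_{n-1}.$$

We show by induction on $n$ that 0.4(a) holds together with the following statement:

(a) *If $\mu\nearrow\lambda$ and $\xi_\mu$ is viewed as a vector of $E_\lambda$, then $Y_n\xi_\mu=\sqrt{g_{\lambda\mu}}\;\xi_\lambda$.*

The case $n=1$ is trivial. Let $n\ge2$. By induction, $X_{n-1}$ acts on $E_\lambda$ as $\sum_{\mu\nearrow\lambda}\xi_\mu\otimes\xi_\mu$, and the $\xi_\mu$ are nonzero and mutually orthogonal. With $\xi$ as in 1.4(a), we therefore have
$$(v,\xi)\,\xi=\sum_\mu(v,\xi_\mu)\,Y_n\xi_\mu\qquad(v\in E_\lambda).$$
A vector orthogonal to all the $\xi_\mu$ is thus orthogonal to $\xi$. So $\xi=\sum_\mu\beta_\mu\xi_\mu$ with $\beta_\mu\in\mathbf R$. Taking $v=\xi_\mu$ gives

(b) $Y_n\xi_\mu=\beta_\mu\xi=\sum_{\mu'}\beta_\mu\beta_{\mu'}\,\xi_{\mu'}$.

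We now compute $Y_n\xi_\mu$ in a second way. For $\kappa\nearrow\mu$, let $\xi_\kappa^\mu$ be the copy of $\xi_\kappa$ in $E_\kappa\subset E_\mu\subset E_\lambda$. By induction,
$$\xi_\mu=\sum_\kappa\sqrt{g_{\mu\kappa}}\;\xi^\mu_\kappa,\qquad Y_{n-1}\xi_\kappa^\mu=\sqrt{g_{\mu\kappa}}\;\xi_\mu .$$
By 1.1(a),
$$N_{n-1}\xi_\kappa^\mu=\frac{u^{d_\kappa}}{[d_\kappa]}\,\xi_\kappa^\mu+\sqrt{1-[d_\kappa]^{-2}}\;\xi_\kappa^{\mu'}.$$
Here $\mu'\ne\mu$ is the other partition with $\kappa\nearrow\mu'\nearrow\lambda$, and the last term is omitted if there is none. Each $\mu'\nearrow\lambda$ other than $\mu$ arises from exactly one $\kappa$, namely $\kappa=\mu\cap\mu'$, and for this $\kappa$ we have $|d_\kappa|\ge2$. Using $Y_n=1+Y_{n-1}N_{n-1}$, we get
$$Y_n\xi_\mu=\Big(1+\sum_\kappa\frac{u^{d_\kappa}}{[d_\kappa]}\,g_{\mu\kappa}\Big)\xi_\mu+\sum_{\mu'\ne\mu}\rho_{\mu'}\,\xi_{\mu'}\qquad\text{with all }\rho_{\mu'}>0.$$

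Comparison with (b) and 1.5(d) shows that $\beta_\mu^2=g_{\lambda\mu}$, and that $\beta_\mu\beta_{\mu'}>0$ for $\mu'\ne\mu$. Since $g_{\lambda\mu}\ne0$, it is positive. After replacing $\xi$ by $-\xi$ if necessary, we have $\beta_\mu=\sqrt{g_{\lambda\mu}}$ for all $\mu$. Then $\xi=\xi_\lambda$, and (b) becomes (a). The induction is complete.

## 2. Proof of Theorem 0.2(a)

**2.1.** In this section all limits are taken as $u\to1$ with $u>1$. For $\mu\nearrow\lambda$ we claim that

(a) $\lim\delta^{-(j(\lambda)-j(\mu))}g_{\lambda\mu}=w_{\lambda\mu}$.

Let $b=\lambda/\mu$, and consider the factors of $g_{\lambda\mu}$.

* The factor $1+\chi_a/\chi_b$ tends to $2$ if the rows of $a$ and $b$ have the same parity. Otherwise it is asymptotic to $2(c(b)-c(a))\delta$.
* The factor $1-\chi_r/\chi_b$ tends to $2$ if the rows of $r$ and $b$ have opposite parity. Otherwise it is asymptotic to $2(c(b)-c(r))\delta$.

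Since $|\mathrm{Add}(\mu)|=|\mathrm{Rem}(\mu)|+1$, the powers of $2$ cancel. Since $g_{\lambda\mu}>0$, we conclude that $g_{\lambda\mu}$ is asymptotic to $w_{\lambda\mu}\delta^e$. Here $e$ is the number of factors in the numerator of $w_{\lambda\mu}$ minus the number in its denominator.

The partition $\mu$ has a removable box in row $i$ if and only if it has an addable box in row $i+1$. It also has an addable box in row $1$. So $e=1$ if $b$ lies in an even row, and $e=0$ otherwise. In both cases $e=j(\lambda)-j(\mu)$, which proves (a).

From now on, fix $\lambda$ and let $j=j(\lambda)$. By (a) and 0.4(a):

(b) *The matrix of $\delta^{-j}X$ on $E_\lambda$ tends to the matrix of $\eta_\lambda\otimes\eta_\lambda$ on $V_\lambda$.*

**2.2.** To identify this limit inside $\mathbf R[W]$, set
$$\sigma_i=\sum_{\phi(z)=i}y_z\in A_i,\qquad R_i=\sum_{x\in W}\Big(\sum_{\phi(z)=i}\epsilon_z(x)\Big)x\in\mathbf R[W].$$
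The coefficient of $x$ in $R_i$ is $(x\sigma_i,\sigma_i)$, which is unchanged under $x\mapsto x^{-1}$. Let $\bar e_\lambda$, $\bar p_\lambda$ be the values of $e_\lambda$, $p_\lambda$ at $u=1$. Then 1.1(b) gives

(a) $\mathrm{tr}(xR_i,V_\lambda)=\bar p_\lambda\,(x\bar e_\lambda\sigma_i,\,\bar e_\lambda\sigma_i)$ for all $x\in W$.

By 1.3(a), $\bar e_\lambda\sigma_i=0$ for $i\ne j$. Hence

(b) *$R_i$ acts as $0$ on $V_\lambda$ if $i\ne j$.*

**2.3.** Write $e_\lambda a_1=\sum_zb_z(u)\,a_z$. The functions $b_z$ are continuous for $u\ge1$. We claim that

(a) $\sum_{\phi(z)=j}b_z(1)\,y_z=(-1)^j\,\bar e_\lambda\sigma_j$.

At $u=1$, identify $M$ with $A$ by $a_z\mapsto y_z$. The formulas in 1.2 then become
$$s_i\cdot f=(1+2y_{i,i+1})\,s_i(f)\qquad(f\in A).$$
To check this for $f=y_z$, consider three cases: $z$ fixes $i$ and $i+1$, or $z$ exchanges them, or $z$ does not commute with $s_i$. The right side is $y_z+2y_{s_iz}$, $-y_z$ and $y_{s_izs_i}$ respectively, as required.

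Let
$$\Theta=\prod_{a<b}(1-y_{ab})=\sum_i(-1)^i\sigma_i.$$
Since $y_{i,i+1}^2=0$, we have $s_i(\Theta)=(1+2y_{i,i+1})\Theta$. Therefore $\Theta\,(s_i\cdot f)=s_i(\Theta f)$. It follows that
$$\bar e_\lambda\cdot1=\Theta^{-1}\,\bar e_\lambda(\Theta)=(-1)^j\,\Theta^{-1}\,\bar e_\lambda\sigma_j.$$
The constant term of $\Theta^{-1}$ is $1$, so taking components of degree $j$ proves (a).

**2.4.** For $u>1$, we now identify $M$ with $A$ by the isometry $\hat a_z\mapsto y_z$. Let $\pi$ be the orthogonal projection of $A$ onto $A_j$, and let $v=\delta^{-j/2}e_\lambda a_1$. Then
$$\pi v=\sum_{\phi(z)=j}u^{l(z)/2}\,b_z(u)\,y_z,$$
which tends to $(-1)^j\bar e_\lambda\sigma_j$ by 2.3(a).

By 1.3(b), the operator $(1-\pi)e_\lambda$ tends to $(1-\pi)\bar e_\lambda$, which is $0$ by 1.3(a). Since $v=e_\lambda v$, this gives $\|v-\pi v\|\le o(1)\|v\|$. Hence $v$ stays bounded and has the same limit as $\pi v$.

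By 1.2(c), 1.3(b) and 2.2(a), for every $x\in W$ we have
$$\lim\delta^{-j}\,\mathrm{tr}(T_xX,E_\lambda)=\lim p_\lambda\,(T_xv,v)=\mathrm{tr}(xR_j,V_\lambda).$$
By 2.1(b), the same limit is the trace of $x\,(\eta_\lambda\otimes\eta_\lambda)$ on $V_\lambda$. The elements of $W$ span $\mathrm{End}(V_\lambda)$, so

(a) *$R_j$ acts on $V_\lambda$ as $\eta_\lambda\otimes\eta_\lambda$.*

**2.5.** Let $z\in I$ with $\phi(z)=k$. The number $2^{-k}\sum_{z'\subset z}\epsilon_{z'}(x)$ equals $1$ if $x$ is increasing on every pair of $z$, and $0$ otherwise. A given $z'$ with $i\le k$ pairs is contained in
$$\frac{(n-2i)!}{2^{k-i}\,(k-i)!\,(n-2k)!}$$
involutions with $k$ pairs. Summing over $z$, we obtain
$$\nu_k=\sum_{i=0}^k\frac{(n-2i)!}{2^{2k-i}\,(k-i)!\,(n-2k)!}\,R_i.$$
Now 0.2(a) follows from 2.2(b), 2.4(a) and the equality $(\eta_\lambda,\eta_\lambda)=m_\lambda$.

## 3. Macdonald polynomials at $qt=-1$

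**3.1.** Let $q,t$ be indeterminates. We use the dual Pieri rule in the form given by Garsia and Tesler [GT]:
$$\frac{\partial}{\partial p_1}\tilde H_\lambda=\sum_{\mu\nearrow\lambda}c_{\lambda\mu}\,\tilde H_\mu .$$
Here $p_1$ is the first power sum, and the $c_{\lambda\mu}\in\mathbf Q(q,t)$ are the coefficients defined by 1.5(b). Applying the rule $n$ times gives
$$F_\lambda(q,t)=\sum_Q\prod_i c_{\lambda^i\lambda^{i-1}}.$$

At $q=u$, $t=-u^{-1}$ with $u>1$, the poles in 1.5(b) remain distinct and $(1-q)(1-t)\ne0$. So the $c_{\lambda\mu}$ are regular at this point, and by 1.5(c) their values are the $g_{\lambda\mu}$. Therefore
$$F_\lambda(u,-u^{-1})=\sum_Qg(Q)=(\xi_\lambda,\xi_\lambda)=\mathrm{tr}(X,E_\lambda).$$
This proves 0.4(b). Combining it with 2.1(b) proves 0.2(b).

**3.2.** By [HHL], $F_\lambda(q,t)=\sum_f q^{\mathrm{inv}(f)}t^{\mathrm{maj}(f)}$. The sum is over all bijective fillings $f$ of $\lambda$ by $1,\dots,n$, and inv, maj are the statistics defined there. Put $u=e^h$ in 0.2(b), so that $\delta$ is asymptotic to $h/2$. Taking the coefficient of $h^j$, where $j=j(\lambda)$, gives a second formula:

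(a) $\displaystyle m_\lambda=\frac{2^j}{j!}\sum_f(-1)^{\mathrm{maj}(f)}\big(\mathrm{inv}(f)-\mathrm{maj}(f)\big)^j.$

For example, $F_{(2,2)}(u,-u^{-1})=2(u-u^{-1})^2$, so that $m_{(2,2)}=32$.

## 4. Some applications

**4.1.** The numbers $m_\lambda$ are computed by the recursion $m_\lambda=\sum_{\mu\nearrow\lambda}w_{\lambda\mu}m_\mu$. For $n=5$ it gives the following values.

| $\lambda$ | $5$ | $41$ | $311$ | $32$ | $221$ | $2111$ | $11111$ |
|---|---|---|---|---|---|---|---|
| $j(\lambda)$ | 0 | 1 | 1 | 2 | 2 | 2 | 2 |
| $m_\lambda$ | 120 | 240 | 40 | 272 | 48 | 48 | 8 |
| eigenvalue of $\nu_2$ | 450 | 180 | 30 | 68 | 12 | 12 | 2 |

Weighted by the dimensions $1,4,6,5,5,4,1$, the last row sums to $1800$. This is the trace of $\nu_2$ on the regular representation, namely $5!\cdot15$. The prime factor $17$ of $m_{(3,2)}$ shows that one cannot expect a product of small factors in general. For hooks there is such a product.

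**Proposition 4.2.** *Let $\lambda=(a,1^b)$ with $a+b=n$, and let $j=j(\lambda)=\lceil b/2\rceil$. Then*
$$m_\lambda=\frac{n!}{1\cdot3\cdots(2j+1)}\quad\text{if $b$ is even},\qquad m_\lambda=\frac{(n+1)!}{1\cdot3\cdots(2j+1)}\quad\text{if $b$ is odd}.$$

We argue by induction on $n$. If $b=0$, the only weight is $n$, so $m_{(n)}=n!$. Let $b>0$, and set $K=n!/(1\cdot3\cdots(2j+1))$. The partitions $\mu\nearrow\lambda$ are $(a,1^{b-1})$ and, if $a>1$, also $(a-1,1^b)$.

If $b$ is even, the two weights are $b/(n-1)$ and $(a-1)n/(n-1)$. By induction the two values of $m_\mu$ are $K$ and $K/n$. The sum is $K$.

If $b$ is odd, the two weights are $n$ and $a-1$. By induction the two values of $m_\mu$ are $(2j+1)K/n$ and $K$. The sum is $(2j+a)K=(n+1)K$.

In both cases the second term vanishes when $a=1$, so these computations cover that case too.

**4.3.** The canonical line also gives a deformation of the whole family. Set
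$$B_k=\sum_du^{-l(d)}T_d,\qquad D_k=B_kB_k^{*}.$$
The sum is over all $d\in W$ with $d(2i-1)<d(2i)$ for $i=1,\dots,k$, and $*$ is the antiautomorphism $T_x\mapsto T_{x^{-1}}$. The coefficients of $D_k$ lie in $\mathbf Z[u,u^{-1}]$. Let $Z_k=(1+N_1)(1+N_3)\cdots(1+N_{2k-1})$.

**Proposition 4.4.** (a) *At $u=1$ we have $D_k=k!\,(n-2k)!\,\nu_k$.*

(b) *The elements $D_k$ commute with each other for all $u$.*

(c) *For $u>1$, the element $D_k$ has rank $1$ on $E_\lambda$. Its eigenvector is $\xi_\lambda$ and its nonzero eigenvalue is $F_\lambda(u,-u^{-1})\,\|Z_k^{-1}\xi_\lambda\|^2$.*

A permutation $d$ occurring in $B_k$ amounts to an ordered list of $k$ disjoint pairs together with an ordering of the remaining $n-2k$ points. The product $xd$ also occurs in $B_k$ exactly when $x$ is increasing on each of these pairs. This proves (a).

The permutations $d$ are the shortest coset representatives for the subgroup generated by $s_1,s_3,\dots,s_{2k-1}$. Hence $X=B_kZ_k$. For $u>1$, each $1+N_i$ has eigenvalues among $1+u$ and $1-u^{-1}$, so $Z_k$ is invertible. Both $X$ and $Z_k$ are fixed by $*$, so $D_k=XZ_k^{-2}X$. By 0.4(a), this acts on $E_\lambda$ as $\|Z_k^{-1}\xi_\lambda\|^2\,\xi_\lambda\otimes\xi_\lambda$. Together with 0.4(b), this proves (c). It also proves (b) for $u>1$. The commutators have Laurent polynomial coefficients, so they vanish identically.
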